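\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\zs}{\zeta^\star}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{On product identities for multiple zeta-star values with periodic indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tasaka and Yamamoto proved three identities, each writing a product of two
multiple zeta-star values as a sum of two, for indices made of two strings of
2's. We replace these strings by repetitions of arbitrary patterns other than
$1$. We prove unconditionally that the three identities are the only ones of
their shape, and we determine exactly which strings can be interchanged modulo a
bounded number of products. We also extend the three identities to a product
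formula involving an arbitrary index and an arbitrary necklace, twisted or not.
\end{abstract}

\section{Introduction}
For positive integers $k_1,\ldots,k_r$ with $k_1\geq2$, the multiple zeta-star
value (MZSV) is
\[\zs(k_1,\ldots,k_r)=\sum_{n_1\geq\cdots\geq n_r\geq1}n_1^{-k_1}\cdots n_r^{-k_r}.\]
Tasaka and Yamamoto \cite[Theorem 1.1]{TY} proved the following identities for
$m,n\geq1$. They were conjectured by Kaneko, and the first had been obtained by
Ohno and Zudilin \cite{OZ}:
\begin{align*}
\zs(\{2\}^m,1)\zs(\{2\}^n,1)&=\zs(\{2\}^m,1,\{2\}^n,1)+\zs(\{2\}^n,1,\{2\}^m,1),\\
\zs(\{2\}^m,1)\zs(\{2\}^n)&=\zs(\{2\}^m,1,\{2\}^n)+\zs(\{2\}^{n-1},3,\{2\}^m),\\
\zs(\{2\}^m)\zs(\{2\}^n)&=\zs(\{2\}^{m-1},3,\{2\}^{n-1},1)+\zs(\{2\}^{n-1},3,\{2\}^{m-1},1).
\end{align*}
We encode indices by words in $x,y$. A word is \emph{admissible} if it begins
with $yx$, and $Z$ is the linear map given on such words by
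\[Z(yx^{k_1-1}\cdots yx^{k_r-1})=\zs(k_1,\ldots,k_r).\]
Let $[l_1,\ldots,l_d]$ be the word beginning with $y$ whose maximal alternating
factors, or \emph{blocks}, have lengths $l_1,\ldots,l_d$ (cf.\ \cite{C}). The
three identities together say that
\begin{equation}\label{eq:TY}
Z[k]\,Z[l]=Z[k,l]+Z[l,k]\qquad(k,l\geq2).
\end{equation}

They are now understood through Zhao's generalized two-one formula \cite{Z},
which Hirose and Sato \cite{HS2} have explained by iterated beta integrals. With
Yamamoto's $\frac12$-harmonic product \cite{Y1}, it expands any product of MZSVs
by the block shuffle product of \cite{HS1}. The length of that expansion grows
with the number of blocks, so this leaves open whether identities as short as
\eqref{eq:TY} exist for strings such as $\{3\}^m$, $\{2,1\}^m$ or $\{3,1\}^m$. One
might expect so, since the cyclic sum formula \cite{OW} gives
$\zs(\{2,1\}^m,1)=3\zeta(3m+1)$ just as it gives $\zs(\{2\}^m,1)=2\zeta(2m+1)$.

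Call a word a \emph{period} if it contains $x$. A \emph{family} is a collection of
words
\[W=AP^mEQ^nB\qquad(m,n\geq0),\]
where $A$ is admissible, $P,Q$ are periods, and $E,B$ are arbitrary words. Thus
every repeated pattern except $\{1\}^m$ is allowed, and the period $x$ gives a
single growing entry. We write $p,q$ for the lengths of $P,Q$. A \emph{reversed
family} has the form
\[W'=A'Q'^{\,n}E'P'^{\,m}B',\]
with $A'$ admissible and any periods $P',Q'$ of lengths $p,q$. We call $W$
\emph{split} if the infinite words $P^\infty$ and $EQ^\infty$ differ, and likewise
for $W'$; otherwise the two strings merge into one. We freely shift $m$ and $n$ by
constants, which changes only the fixed words. Our first result is the converse
of \eqref{eq:TY}.

\begin{theorem}\label{thm:main}
Let $W$ be a split family, $W'$ a split reversed family, and $c,c'$ non-zero real
numbers. There are real sequences $f,g$ such that
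\[f(m)\,g(n)=c\,Z(W)+c'Z(W')\]
for all large $m,n$ if and only if $c=c'$ and, for some integers $k,l$ and all
large $m,n$,
\[W=[pm+k,\,qn+l],\qquad W'=[qn+l,\,pm+k].\]
\end{theorem}

The sequences $f,g$ are not assumed to consist of MZSVs. The theorem concerns the
real values and uses no transcendence conjecture. It is proved in Section 3 by
means of the next result, which allows any fixed number of terms. Call a period
\emph{alternating} if it is a power of $xy$ or $yx$, and \emph{special} if it is
alternating or a power of $x$.

\begin{theorem}\label{thm:rev}
For a split family $W$, the following are equivalent.
\begin{enumerate}
\item[\upshape(i)] After a shift of $m,n$, there are finitely many real sequences
$f_s,g_s$, real numbers $c_s$ and reversed families $W'_s$ (split or not) with
\[Z(W)=\sum_sf_s(m)g_s(n)+\sum_sc_sZ(W'_s).\]
\item[\upshape(ii)] $P$ and $Q$ are both alternating or both powers of $x$.
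\end{enumerate}
\end{theorem}

The implication (ii)$\Rightarrow$(i) follows from the known products. The new part
is (i)$\Rightarrow$(ii), which we prove in Section 2 by studying the monodromy of
the eigenfunctions of a period. The same argument gives the following.

\begin{theorem}\label{thm:len}
Let $A,A_1,A_2$ be admissible words, $P,P_0$ periods of length $p$, and $Q_0,Q_s$
periods of length $q$. Suppose that for all $m,n$
\[Z(A_1P_0^mB_1)\,Z(A_2Q_0^nB_2)=\sum_sc_sZ(AP^mE_sQ_s^nF_s)+\sum_sc'_sZ(W'_s),\]
where the sums are finite, $B_1,B_2,E_s,F_s$ are words, $c_s,c'_s\in\R$, and the
$W'_s$ are reversed families. Then $P$ is special.
\end{theorem}

\bigskip

If the number of terms is allowed to grow, then \eqref{eq:TY} does extend to every
pattern. Let $\iota$ be the automorphism of $\R\langle x,y\rangle$ exchanging $x$
and $y$, and write $\bar w=\iota(w)$. For $\varepsilon\in\{0,1\}$, let
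$r_\varepsilon$ be the permutation
\[r_\varepsilon(v_1v_2\cdots v_n)=v_2\cdots v_n\,\iota^\varepsilon(v_1)\]
of the non-empty words. Its orbits are necklaces if $\varepsilon=0$, and twisted
necklaces if $\varepsilon=1$.

\begin{theorem}\label{thm:neck}
Fix an orbit of $r_\varepsilon$, and let $R_x$ and $R_y$ be the sums of its words
beginning with $x$ and with $y$. For every admissible word $W=w_1\cdots w_N$,
\begin{equation}\label{eq:neck}
\begin{split}
Z(yR_x)\,Z(W)={}&Z\bigl(W(xR_y+yR_x)\bigr)\\
&+\sum_{k=1}^NZ\Bigl(w_1\cdots w_k\,R_{\bar w_k}\,
\iota^\varepsilon\bigl((w_k-\bar w_k)w_{k+1}\cdots w_N\bigr)\Bigr).
\end{split}
\end{equation}
\end{theorem}

The proof is in Section 4. To recover \eqref{eq:TY}, take $W=[N]$ and the orbit
formed by the two alternating words of length $l-1$, with
$\varepsilon\equiv l-1\pmod 2$. The first term on the right is $Z[N,l]+Z[N+l]$. The
$k$-th summand is $Z[l+k-1,N-k+1]-Z[l+k,N-k]$, a block of length $0$ being omitted,
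so the sum telescopes to $Z[l,N]-Z[N+l]$.

For $\varepsilon=0$, the orbit of $(xyy)^m$ and $W=(yxy)^n$, one gets an analogue of
the second identity of Tasaka and Yamamoto:
\begin{align*}
\zs(\{2,1\}^m,1)\zs(\{2,1\}^n)={}&\zs(\{2,1\}^m,1,\{2,1\}^n)+G(n-1,0,m)\\
&+\sum_{i=0}^{n-1}G(i,m-1,n-i)-\sum_{i=0}^{n-2}G(i,m,n-1-i),
\end{align*}
where $G(a,b,c)=\zs(\{2,1\}^a,2,\{2,1\}^b,2,\{2,1\}^c)$. The twisted orbit
$\{xx,xy,yy,yx\}$ and $W=yx$ give
\[\bigl(\zs(3)+\zs(2,1)\bigr)\zs(2)=\zs(4,1)+\zs(3,2)+3\zs(2,2,1)-\zs(2,1,2).\]
When $\varepsilon=0$, the factor $Z(yR_x)$ is the cyclic sum of \cite{OW}. This case
is close to the extensions of the cyclic sum formula in \cite{HMM,S}, and we claim
novelty only for $\varepsilon=1$, which is the case containing the third identity.

Our classification does not treat isolated identities or strings of 1's. The
latter must be excluded from Theorem \ref{thm:rev}, since \cite{OW} gives
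\[\zs(2,\{1\}^m,2,\{1\}^{n+1})+\zs(2,\{1\}^n,2,\{1\}^{m+1})=\zs(2,\{1\}^{m+n+3}).\]
We also do not know whether Theorem \ref{thm:len} remains true when $A$ depends
on $s$.

\section{On the interchange of two strings}
In this section we prove Theorem \ref{thm:len} and the implication
(i)$\Rightarrow$(ii) of Theorem \ref{thm:rev}.

Let words act on power series $h=\sum_{n\geq1}h_nt^n$ by
\[(xh)_n=\frac{h_n}{n},\qquad(yh)_n=\frac{h_1+\cdots+h_n}{n}.\]
Thus $xh=\int_0^th\,\frac{dt}{t}$ and $yh=\int_0^th\,\frac{dt}{t(1-t)}$, and the
inverse operators are
\[X=t\frac{d}{dt},\qquad Y=(1-t)X.\]
Let $\B$ be the Banach space of series with $\|h\|=\sup_n\sqrt n\,|h_n|<\infty$. On
it $\|x\|\leq1$ and $\|y\|\leq2$. For an admissible word $A=yxA_0$, the functional
$L_A(h)=\sum_n(xA_0h)_n$ is bounded on $\B$. With $\eta=-\log(1-t)\in\B$, we have
$Z(AV)=L_A(V\eta)$ for every word $V$.

A period $P$ of length $p$ is triangular with distinct eigenvalues $i^{-p}$
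$(i\geq1)$. Let $\phi_i^P=t^i+\cdots$ be the corresponding eigenvector. Every
series has a unique formal expansion $h=\sum_i\langle h\rangle^P_i\phi^P_i$.

We say that a sequence $u(m)$ has \emph{coefficient $u_i$ at $i^{-pm}$} if, for every
$\delta>0$ and all large $N$, we have $u(m)=\sum_{i\leq N}u_ii^{-pm}+O(\delta^m)$ as
$m\to\infty$. These coefficients are unique and depend linearly on $u$.

We shall use the following result of Ablinger and Schneider \cite{AS}.

\medskip\noindent
(LI) \emph{The sequences $n\mapsto\sum_{n>n_1>\cdots>n_d\geq1}\prod_k
e_k^{n_k}n_k^{-l_k}$, with $d\geq0$, $e_k=\pm1$ and $l_k\geq1$, satisfy no
non-trivial linear relation over $\R(n)[(-1)^n]$ valid for all large $n$.}

\medskip\noindent
In particular, the series $V\eta$ for distinct words $V$ are linearly independent.

\begin{lemma}\label{lem:spec}
Let $P$ be a period of length $p$, and $A$ an admissible word.
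\begin{enumerate}
\item[\upshape(a)] $\phi_i^P$ lies in $\B$ and has non-negative coefficients. Hence
$L_A(\phi_i^P)>0$.
\item[\upshape(b)] For $h\in\B$, the coefficient of $L_A(P^mh)$ at $i^{-pm}$ is
$L_A(\phi_i^P)\langle h\rangle_i^P$.
\item[\upshape(c)] For any word $B$, infinitely many $\langle B\eta\rangle^P_i$ are
non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients of $\phi=\phi_i^P$ satisfy
$(i^{-p}-n^{-p})\phi_n=\sum_{k<n}P_{nk}\phi_k$ with $P_{nk}\geq0$, so they are
non-negative. Since $P$ contains $x$, its norm on $\B\cap t^N\R[[t]]$ is at most
$2^p/N$. For large $N$, the operator $i^{-p}-P$ is therefore invertible there, and
solving for the tail of $\phi$ gives $\phi\in\B$. The same bound, applied to
$h-\sum_{i<N}\langle h\rangle_i^P\phi_i^P$, gives (b). If (c) failed, a non-zero
polynomial in $P$ would annihilate $B\eta$, contrary to (LI).
\end{proof}

\begin{lemma}\label{lem:two}
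For fixed $m$, the coefficient of $Z(AP^mEQ^nB)$ at $j^{-qn}$ is
\[\langle B\eta\rangle^Q_j\,L_A(P^mE\phi_j^Q).\]
For a reversed family, the coefficient at $j^{-qn}$ is, as a function of $m$, a linear
combination of the $i^{-pm}$ with $i\leq j$.
\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{lem:spec} (b). By the same lemma, the second
coefficient is $L_{A'}(\phi_j^{Q'})\langle E'P'^{\,m}B'\eta\rangle_j^{Q'}$. It depends
only on $P'^{\,m}B'\eta$ modulo $t^{j+1}$, and on this quotient $P'$ is diagonalizable
with eigenvalues $i^{-p}$, $i\leq j$.
\end{proof}

Now we turn to monodromy. All functions below continue analytically along every path
in $\C\setminus\{0,1\}$, and the branches of such a function $h$ span a
finite-dimensional space $V(h)$. Let $\Lambda(h)$ be the set of eigenvalues of the
monodromy around $0$ on $V(h)$. If $D$ is a differential operator with polynomial
coefficients and $E$ is a word, then
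\begin{equation}\label{eq:Lambda}
\begin{gathered}
\Lambda(h+h')\subset\Lambda(h)\cup\Lambda(h'),\qquad
\Lambda(Dh)\subset\Lambda(h),\\
\Lambda(Eh)\subset\Lambda(h)\cup\{1\}.
\end{gathered}
\end{equation}
The last inclusion holds because $X$ and $Y$ commute with the monodromy and kill only
constants. Put $e(\mu)=\exp(2\pi\sqrt{-1}\,\mu)$.

\begin{lemma}\label{lem:mono}
Let $P$ be a period of length $p$, and $i\geq1$.
\begin{enumerate}
\item[\upshape(a)] $\Lambda(\phi_i^P)\subset\{e(i\omega)\mid\omega^p=1\}$.
\item[\upshape(b)] $\Lambda(\phi_i^P)=\{1\}$ if and only if $P$ is special.
\item[\upshape(c)] If $P$ is alternating, some branch of $\phi_i^P$ is not a polynomial
in $\log t$ with coefficients holomorphic at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=v_1\cdots v_p$, and define $h_0=\phi_i^P$ and $h_{k-1}=i\,v_kh_k$. Then
$h_p=h_0$, and $h_k$ is the $i$-th eigenvector of a cyclic rotation of $P$. The $h_k$
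solve the Fuchsian system
\[dh_{k-1}=i\,h_k\frac{dt}{t}\quad(v_k=x),\qquad
dh_{k-1}=i\,h_k\frac{dt}{t(1-t)}\quad(v_k=y).\]
Its residue at $0$ is $i$ times a cyclic permutation matrix. So the monodromy around $0$
has the eigenvalues $e(i\omega)$, $\omega^p=1$, counted with multiplicity. This proves
(a). Since $e(i\omega)=1$ only for $\omega=\pm1$, we also see that
\begin{equation}\label{eq:dim}
\Lambda(\phi_i^P)=\{1\}\quad\Longrightarrow\quad\dim V(\phi_i^P)\leq2.
\end{equation}

Suppose that $P$ contains both letters. We claim that $\dim V(\phi_i^P)>s$ whenever
$P^\infty$ contains $y^s$ or $x^s$. The residue at $1$ is nilpotent because some $v_k$
equals $x$. Hence each $h_k$ is a polynomial in $\log(1-t)$ with coefficients holomorphic
at $1$. If $y^sx$ occurs in $P^\infty$, then $h_k=i^{s+1}y^sxh_{k'}$ for some $k,k'$. By
Lemma \ref{lem:spec} (a), $xh_{k'}$ has a finite positive limit at $1$, so $h_k$ is
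asymptotic to a positive multiple of $|\log(1-t)|^s$. Its degree in $\log(1-t)$ is thus at
least $s$, and $\dim V(\phi_i^P)\geq\dim V(h_k)>s$. The substitution $t\mapsto t/(t-1)$
exchanges $X$ and $Y$ and turns $\phi_i^P$ into $(-1)^i\phi_i^{\bar P}$. This reduces the
case of $x^s$ to that of $y^s$, and proves the claim.

If $P$ is not special, it contains both letters and $P^\infty$ contains $xx$ or $yy$. Then
$\Lambda(\phi_i^P)\neq\{1\}$ by the claim and \eqref{eq:dim}. If $P$ is special, we may
assume $P\in\{x,xy,yx\}$, since taking powers does not change the eigenvectors. Then (a)
gives $\Lambda(\phi_i^P)=\{1\}$. This proves (b).

For $P=xy$ or $yx$, the claim with $s=1$ shows that $V(\phi_i^P)$ is the whole solution
space of the second-order equation $P^{-1}h=i^2h$. This space contains a solution with
exponent $-i$ at $0$, which proves (c).
\end{proof}

\begin{proposition}\label{prop:key}
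Let $h$ be a finite linear combination of series $E\phi_j^Q$, where $E$ runs over words, $Q$
over periods, and $j$ over a set $J$. Suppose that $h=\sum_{k\leq N}\delta_k\phi_k^P$ and that
$\delta_i\neq0$ for some $i\notin J$. Then $P$ is special.
\end{proposition}

\begin{proof}
A suitable polynomial in the differential operator $P^{-1}$ sends $h$ to $\phi_i^P$, so
$\Lambda(\phi_i^P)\subset\Lambda(h)$. Suppose that $P$ is not special. By Lemma
\ref{lem:mono} and \eqref{eq:Lambda}, we have $e(i\omega)=e(j\omega')$ for some $j\in J$ and
non-real roots of unity $\omega,\omega'$. Thus $k=i\omega-j\omega'$ is an integer, and
$k\neq0$ since $i\neq j$.

From $|i\omega-k|=j$ and $|j\omega'+k|=i$ we see that $\omega$ and $\omega'$ have rational real
parts. Their imaginary parts therefore lie in $\{\pm1,\pm\sqrt3/2\}$. Now
$i\operatorname{Im}\omega=j\operatorname{Im}\omega'$ forces $i=j$, a contradiction.
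\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rev}, (i)$\Rightarrow$(ii)]
Put $\beta_j=\langle B\eta\rangle_j^Q$ and $\rho=j/(j+1)$. Modulo $t^{j+2}$, the operators $jx$
and $jy$ send $t^j+bt^{j+1}$ to $t^j+\rho bt^{j+1}$ and $t^j+\rho(1+b)t^{j+1}$, respectively.
For an infinite word $w=w_1w_2\cdots$, put $b_w(\rho)=\sum_{w_k=y}\rho^k$. It follows that
\[\langle E\phi_j^Q\rangle^P_{j+1}=j^{-|E|}\bigl(b_{EQ^\infty}(\rho)-b_{P^\infty}(\rho)\bigr),\]
where $|E|$ is the length of $E$. Since $W$ is split, the bracket is a non-zero rational
function of $\rho$. By Lemma \ref{lem:spec} (c), there are infinitely many $j$ with
\begin{equation}\label{eq:good}
\beta_j\langle E\phi_j^Q\rangle^P_{j+1}\neq0.
\end{equation}

Let $r$ be the number of products in (i), and let $H_j(m)$ be the coefficient of
$Z(W)-\sum_sc_sZ(W'_s)$ at $j^{-qn}$. A finite linear relation $\sum_m\lambda_mf_s(m)=0$ that
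holds for every $s$ also holds for every $H_j$. Hence all $H_j$ lie in the span of
$f_1,\ldots,f_r$.

Choose a set $J$ of $r+1$ integers satisfying \eqref{eq:good}, no two of them consecutive, and
a non-trivial relation $\sum_{j\in J}\gamma_jH_j=0$. Put
\[h=E\sum_{j\in J}\gamma_j\beta_j\phi_j^Q.\]
By Lemmas \ref{lem:two} and \ref{lem:spec}, $\langle h\rangle_k^P=0$ for $k>\max J$. Let $j$ be
the least element of $J$ with $\gamma_j\neq0$, and put $i=j+1$. Then $i\notin J$, and
$\langle h\rangle^P_i\neq0$ by \eqref{eq:good}. So $P$ is special by Proposition
\ref{prop:key}.

It follows that $\Lambda(h)=\{1\}$. Applying $E^{-1}$ and then a polynomial in $Q^{-1}$ to $h$,
we obtain $\phi_j^Q$. Thus $\Lambda(\phi^Q_j)=\{1\}$, and $Q$ is special too.

If $P$ is a power of $x$, then $\phi_k^P=t^k$. So $h$ and $\phi_j^Q$ are polynomials, and $Q$ is
not alternating by Lemma \ref{lem:mono} (c). If $Q$ is a power of $x$, then $h$ is obtained by
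applying $E$ to a polynomial, so all its branches are polynomials in $\log t$ with coefficients
holomorphic at $0$. The same then holds for $\phi_i^P$, and $P$ is not alternating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:len}]
Let $a_i$ and $b_j$ be the coefficients of the two factors at $i^{-pm}$ and $j^{-qn}$. By Lemma
\ref{lem:spec}, we can choose $j<i<j'$ with $b_ja_ib_{j'}\neq0$. For $\nu=j,j'$, put
\[h_\nu=b_\nu^{-1}\sum_sc_s\langle F_s\eta\rangle_\nu^{Q_s}E_s\phi_\nu^{Q_s}.\]
Lemma \ref{lem:two} gives $L_A(\phi_k^P)\langle h_\nu\rangle_k^P=a_k$ for all $k>\nu$. Hence
$h=h_j-h_{j'}$ is a finite linear combination of the $\phi_k^P$. As $h_{j'}$ is divisible by
$t^{j'}$, we have $\langle h\rangle_i^P=a_i/L_A(\phi_i^P)\neq0$. Proposition \ref{prop:key} applies
with $J=\{j,j'\}$.
\end{proof}

\section{On the three-term identities}
In this section we finish the proof of Theorem \ref{thm:rev} and deduce Theorem \ref{thm:main}.

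For $\theta\in[0,1]$, let $\kappa(n,n')$ be $1$, $\theta$ or $0$ according as $n>n'$, $n=n'$ or $n<n'$.
For a tuple $u=(\chi_1,\ldots,\chi_d)$ of functions of the form $(\pm1)^{n-1}n^{-l}$ with $l\geq1$, put
\[M_u(i,j)=\sum_{n_1,\ldots,n_d\geq1}\kappa(i,n_1)\kappa(n_1,n_2)\cdots\kappa(n_d,j)
\prod_k\chi_k(n_k),\]
with $M_\varnothing=\kappa$. We also put
\[H_u(i)=M_u(i,0),\qquad T_u(j)=M_u(\infty,j),\qquad S_u=M_u(\infty,0).\]
The last two converge absolutely if $\chi_1$ has exponent $l\geq2$.

For $\theta=1$ and $\chi_k=n^{-l_k}$ we have $S_u=\zs(l_1,\ldots,l_d)$. Zhao's formula
\cite[Theorem 1.4]{Z}, in block notation (see \cite{C,HS2}), states that for $l_1\geq2$
\begin{equation}\label{eq:Zhao}
Z[l_1,\ldots,l_d]=2^dS_u,\qquad\theta=\tfrac12,\quad
\chi_k(n)=(-1)^{(l_k-1)(n-1)}n^{-l_k}.
\end{equation}

Let $W$ be a split family satisfying (ii). Its two strings lie in different entries if the periods are
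powers of $x$, and in different blocks if they are alternating. Take $\theta=1$ in the first case and
$\theta=\frac12$ in the second. After a shift of $m,n$ we obtain
\begin{equation}\label{eq:dir}
Z(W)=C\sum_{i\geq j\geq1}T_u(i)\,\chi(i)\,M_w(i,j)\,\xi(j)\,H_v(j)\,i^{-pm}j^{-qn}.
\end{equation}
Here $C$ is $1$ or the power of $2$ in \eqref{eq:Zhao}, the data $u,\chi,w,\xi,v$ do not depend on $m,n$,
and $\chi,\xi$ have exponents at least $2$.

Let $\kappa^*$ and $H^*$ be formed with $1-\theta$ in place of $\theta$. Repeated use of
$\kappa(n,n')=1-\kappa^*(n',n)$ gives
\begin{equation}\label{eq:tail}
T_{(\chi_1,\ldots,\chi_d)}=\sum_{k=0}^d(-1)^{d-k}S_{(\chi_1,\ldots,\chi_k)}\,
H^*_{(\chi_d,\ldots,\chi_{k+1})}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rev}, (ii)$\Rightarrow$(i)]
Apply \eqref{eq:tail} to the sum over all variables preceding $j$ in \eqref{eq:dir}. Then $Z(W)$ becomes a
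linear combination of terms
\[S_{u_1}\sum_j\xi(j)j^{-qn}H^*_{u_2}(j)H_v(j).\]
If the function depending on $m$ belongs to $u_1$, the term has the form $f(m)g(n)$. Otherwise $S_{u_1}$ is a
constant, and we expand the sum over $j$ by
\begin{align*}
\kappa(j,a)\kappa(j,b)={}&\kappa(j,a)\kappa(a,b)+\kappa(j,b)\kappa(b,a)\\
&+(1-2\theta)\kappa(j,a)\delta_{ab}+(\theta^2-\theta)\delta_{ja}\delta_{ab},
\end{align*}
which is the rule of the $\theta$-harmonic product \cite{Y1}. Here $\kappa^*=\kappa-\delta$ if $\theta=1$, and
$\kappa^*=\kappa$ if $\theta=\frac12$.

The result is a combination of sums $S_{u_3}$ in which $n$ occurs in the first component of $u_3$. If
$\theta=\frac12$, variables merge only three at a time, which preserves the sign rule in \eqref{eq:Zhao}. In both
cases each $S_{u_3}$ is therefore a multiple of $Z(W')$ for a reversed family $W'$.
\end{proof}

Write $h_u$ for the strict sum $H_u$ with $\theta=0$. By (LI), a combination of the $h_u$ over $\R(i)[(-1)^i]$ has
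a well-defined \emph{leading part}, consisting of the terms with longest $u$.

\begin{lemma}\label{lem:lead}
In \eqref{eq:dir} the following hold.
\begin{enumerate}
\item[\upshape(a)] As functions of large $i$, the sums $H_v(i)$, $M_w(i,j)$ and $T_u(i)$ have leading parts $h_v$,
$h_w$ and $\pm h_{\tilde u}$, where $\tilde u$ is the reverse of $u$.
\item[\upshape(b)] $H_v(j)$ is bounded below by a positive constant for large $j$.
\item[\upshape(c)] $T_u(i)\neq0$ for all $i$, and $T_u(i)\to0$ if $u\neq\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $H_v$ and $H^*_v$, separate the terms in which two variables coincide. For $T_u$, use \eqref{eq:tail}. For
$M_w$, write the last factor as $1-\kappa^*(j,n_d)$. The second term restricts $n_d$ to finitely many values, so
induction on $d$ applies.

(b) This is clear if $\theta=1$ or $v=\varnothing$. Otherwise, if the first exponent in $v$ is at least $2$, then
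$H_v(j)$ tends to a positive limit by \eqref{eq:Zhao}. If it is $1$, then $H_v(j)\to+\infty$ by induction on the
length of $v$.

(c) For every word $V$, the coefficient of $Z(AP^mV)$ at $i^{-pm}$ has $T_u(i)$ as a factor. By Lemma
\ref{lem:spec} it equals $L_A(\phi_i^P)\langle V\eta\rangle_i^P$. This is non-zero for some $V$, because the
$x^k\eta$ span all series modulo $t^{i+1}$. The second assertion follows from absolute convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The `if' part is \eqref{eq:TY}. For the converse, apply Theorem \ref{thm:rev} to $W$, and to $W'$ with the roles of
$m$ and $n$ exchanged. Both families satisfy (ii), so both have expansions \eqref{eq:dir}, with parameters
$\theta,\theta'\in\{1,\frac12\}$. The coefficient of $cZ(W)+c'Z(W')$ at $i^{-pm}j^{-qn}$ is
\begin{align*}
K_{ij}={}&cC\,T_u(i)\chi(i)M_w(i,j)\xi(j)H_v(j)\\
&+c'C'\,T_{u'}(j)\xi'(j)M_{w'}(j,i)\chi'(i)H_{v'}(i),
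\end{align*}
where the second line is formed with $\theta'$. The first line vanishes for $i<j$ and the second for $i>j$. As in
Section 2, the coefficient at each $j^{-qn}$ is a multiple of $f(m)$, so $K$ has rank at most one.

First we show that $w=\varnothing$. Fix a large $j$. The columns $j$ and $j+1$ of $K$ are linearly dependent. By Lemma
\ref{lem:lead}, so are $M_w(i,j)$ and $M_w(i,j+1)$ as functions of large $i$. They have the same leading part and are
therefore equal. But if $w=(w_0,\psi)$ with last component $\psi$, their difference is
\[\theta\psi(j)M_{w_0}(i,j)+(1-\theta)\psi(j+1)M_{w_0}(i,j+1).\]
Its leading part is non-zero, since $\theta\geq\frac12$ and $|\psi(j)|>|\psi(j+1)|$. Hence $w=\varnothing$, and
similarly $w'=\varnothing$.

Now $K_{ij}=a_ib_j$ with $a_i,b_j\neq0$ for large $i,j$. The entries with $i>j$ show that $a_i$ is proportional to
$\chi(i)T_u(i)$ for large $i$. Those with $i<j$ show that it is proportional to $\chi'(i)H_{v'}(i)$. Comparing leading
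parts, we get $\chi=\chi'$ and $v'=\tilde u$. So $T_u$ is proportional to $H_{v'}$, and Lemma \ref{lem:lead} (b), (c)
force $u=v'=\varnothing$. In the same way, $\xi=\xi'$ and $u'=v=\varnothing$.

Consequently $K_{ij}/(\chi(i)\xi(j))$ equals $cC$ for $i>j$, $c'C'$ for $i<j$, and $cC\theta+c'C'\theta'$ for $i=j$. As
the rank is one, these three numbers coincide. Hence $\theta+\theta'=1$, so $\theta=\theta'=\frac12$, $C=C'=4$ and $c=c'$.
Thus $W$ and $W'$ consist of the same two blocks in opposite orders.
\end{proof}

\section{On the identity \eqref{eq:neck}}
We prove Theorem \ref{thm:neck} by realizing the insertions in \eqref{eq:neck} as a commutator with an operator on power
series.

Let $\tau$ act on $t\R[[t]]$ by $(\tau h)(t)=-h\bigl(t/(t-1)\bigr)$. Then $\tau x=y\tau$, $\tau y=x\tau$ and
$\tau\eta=\eta$. We regard $t$ and $s=1-t$ as multiplication operators, and put $zh=\int_0^th\,\frac{dt}{1-t}$ for
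$h\in\R[[t]]$. On $t\R[[t]]$ we have $z=y-x$. Direct computation gives the operator identities
\begin{equation}\label{eq:ops}
z=yt,\quad zs=xt,\quad Xs=Y-t,\quad zXs=t-z,\quad zY=t-xt.
\end{equation}
Put $a=R_y\tau^\varepsilon$ and $b=R_x\tau^\varepsilon$. Since the orbit is stable under $r_\varepsilon$,
\begin{equation}\label{eq:rot}
Yay+Xbx=a+b.
\end{equation}
Let $U=bzs+saz$, and define $D$ by $D1=0$ and $Dt^{n+1}=tDt^n+Ut^n$. Since $Dt^n$ is divisible by $t^n$, the operator $D$
extends $t$-adically to $\R[[t]]$, and $[D,t]=U$.

\begin{lemma}\label{lem:comm}
We have $[D,x]=-xaz$, $[D,y]=ybz$ and $D\eta=(xa+yb)\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq:ops},
\begin{align*}
XU&=(Xbx+Yay)t-taz,\\
UX&=bt-bxt+sazX,\\
[azX,t]&=sazX-at+az.
\end{align*}
Together with \eqref{eq:rot}, these give $[X,U]+[azX,t]=bxt+saz=U$. On the other hand, $[X,t]=t$ gives
$[[D,X],t]=U-[X,U]$. So $[D,X]-azX$ commutes with $t$. It is $t$-adically continuous and kills $1$, hence is zero.
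Therefore $[D,x]=-x[D,X]x=-xaz$. From $y=xs^{-1}$ we obtain
\[[D,y]=-xazs^{-1}+yUs^{-1}=ybz.\]
Finally, $\eta=y(t)=z(1)$, so $D\eta=ybz(t)+yU(1)=(yb+xa)\eta$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $w$ be a word beginning with $x$, and $h=w\eta$. Then
\[\lim_{t\to1-}(bzh+Dh)(t)=Z(yR_x)\,Z(yw).\]
\end{lemma}

\begin{proof}
There is a function $\mu\geq0$ on $(0,1)$ with $h_n=\int_0^1\sigma^{n-1}\mu(\sigma)\,d\sigma$; this is Yamamoto's integral
\cite{Y2}. Indeed, $\mu=1$ for $\eta$, while $x$ and $y$ replace $\mu$ by $\int_\sigma^1\mu(\sigma')\frac{d\sigma'}{\sigma'}$
and $\int_0^\sigma\mu(\sigma')\frac{d\sigma'}{1-\sigma'}$. Put
\[r_\sigma=\frac1{1-\sigma t},\qquad e_\sigma=tr_\sigma,\qquad q_\sigma=sr_\sigma,\qquad
\eta_\sigma=-\log(1-\sigma t).\]
Then $(1-\sigma)e_\sigma=1-q_\sigma$, $(1-\sigma)r_\sigma=1-\sigma q_\sigma$ and $\sigma zq_\sigma=\eta_\sigma$. Moreover,
\begin{equation}\label{eq:mom}
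h=\int_0^1e_\sigma\mu\,d\sigma,\quad h(1)=\int_0^1\frac{\mu\,d\sigma}{1-\sigma},\quad
h(1)-h=\int_0^1\frac{q_\sigma\mu\,d\sigma}{1-\sigma}.
\end{equation}
From $[D,t]=U$ and $D1=0$ we get
$De_\sigma=r_\sigma\cdot Ur_\sigma=r_\sigma\cdot bzq_\sigma+q_\sigma\cdot azr_\sigma$. Hence
\begin{equation}\label{eq:res}
(1-\sigma)(bz+D)e_\sigma=b\eta+q_\sigma\cdot\bigl(a\eta-(a+b)\eta_\sigma\bigr).
\end{equation}

Both $\eta_\sigma$ and $\tau\eta_\sigma=\eta-\eta_{1-\sigma}$ have Taylor coefficients between $0$ and those of $\eta$. So the
right side of \eqref{eq:res} is holomorphic for $|t|<1$ and locally bounded uniformly in $\sigma$. On $[0,1)$, the bracket has
absolute value at most $(a+b)\eta$.

Integrate \eqref{eq:res} against the finite measure $\mu\,d\sigma/(1-\sigma)$. The integral commutes with $bz+D$, because each
coefficient of the image depends on finitely many coefficients of the argument. By \eqref{eq:mom} we obtain, on $[0,1)$,
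\[\bigl|bzh+Dh-h(1)\,b\eta\bigr|\leq\bigl(h(1)-h\bigr)\cdot(a+b)\eta.\]
As $t\to1$, any word applied to $\eta$ grows at most like a power of $|\log(1-t)|$. Since $w$ begins with $x$, we have
$h(1)-h=O\bigl((1-t)|\log(1-t)|^k\bigr)$ for some $k$. So the right side tends to $0$. It remains to note that $h(1)=Z(yw)$ and
$(b\eta)(1)=Z(yR_x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neck}]
Write $W=yw$ and $h=w\eta$. Lemma \ref{lem:comm} says that
\[[D,v]=v\,R_{\bar v}\,\tau^\varepsilon(v-\bar v)\qquad(v=x,y).\]
Expand $Dh=[D,w]\eta+w(xa+yb)\eta$ by the Leibniz rule, and move each $\tau^\varepsilon$ to the right, where it fixes $\eta$.
Evaluating at $t=1$, we obtain the right side of \eqref{eq:neck} without the summand $k=1$. That summand is the value of $bzh$ at
$t=1$. The theorem now follows from Lemma \ref{lem:limit}.
\end{proof}

\begin{thebibliography}{HMM}
\bibitem[AS]{AS} J.~Ablinger and C.~Schneider, Algebraic independence of sequences generated by (cyclotomic) harmonic sums,
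Ann. Comb. 22 (2018), 213--244.
\bibitem[C]{C} S.~Charlton, Analogues of cyclic insertion type identities for multiple zeta star values, arXiv:1806.10053.
\bibitem[HMM]{HMM} M.~Hirose, H.~Murahara and T.~Murakami, A cyclic analogue of multiple zeta values, arXiv:1806.10888.
\bibitem[HS1]{HS1} M.~Hirose and N.~Sato, Block shuffle identities for multiple zeta values, arXiv:2206.03458.
\bibitem[HS2]{HS2} M.~Hirose and N.~Sato, Iterated beta integrals, arXiv:2603.25717.
\bibitem[OW]{OW} Y.~Ohno and N.~Wakabayashi, Cyclic sum of multiple zeta values, Acta Arith. 123 (2006), 289--295.
\bibitem[OZ]{OZ} Y.~Ohno and W.~Zudilin, Zeta stars, Commun. Number Theory Phys. 2 (2008), 325--347.
\bibitem[S]{S} The sandwiched cyclic sum formula and iterated integrals on loops, preprint, arXiv:2612.37419.
\bibitem[TY]{TY} K.~Tasaka and S.~Yamamoto, On some multiple zeta-star values of one-two-three indices, arXiv:1203.1115.
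\bibitem[Y1]{Y1} S.~Yamamoto, Interpolation of multiple zeta and zeta-star values, arXiv:1203.1118.
\bibitem[Y2]{Y2} S.~Yamamoto, Multiple zeta-star values and multiple integrals, RIMS K\^oky\^uroku Bessatsu B68 (2017), 3--14.
\bibitem[Z]{Z} J.~Zhao, Identity families of multiple harmonic sums and multiple zeta star values, arXiv:1303.2227.
\end{thebibliography}

\end{document}
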